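# Levels and signs: a computer-free proof of the thirteen-test theorem for matroid path-width two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalampakas proved that connected rooted matroids fall into exactly twenty classes according to which of their 2-sums have path-width at most two. He also proved that thirteen fixed tests determine the class and that twelve cannot. His proof relies on computer calculation. We give a proof that can be checked by hand. Each rooted matroid has a level between 0 and 9 and one or two signs. A 2-sum has path-width at most two exactly when the levels sum to more than 10, or sum to 10 and the summands share a sign. The proof also shows that the optimal family of tests is unique up to equivalence.

## 1. Introduction

For a matroid $M$ on $E$, let $\lambda_M(X)=r(X)+r(E-X)-r(M)$. The *width* of an ordering of $E$ is the largest value of $\lambda_M$ on an initial segment. The *path-width* $\operatorname{pw}(M)$ is the least width of an ordering.

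A *rooted matroid* is a connected matroid with at least two elements and a distinguished element $p$, its root. All 2-sums of rooted matroids are taken at the roots. We say that $T$ *accepts* $N$ if $\operatorname{pw}(N\oplus_2T)\le2$. Two rooted matroids are *equivalent* if the same rooted matroids accept them. No representability is assumed.

We identify graphs with their cycle matroids, and use the following rooted graphs.

- $P$ has vertices $0,\dots,5$ and edges $ij$ for $1\le j-i\le3$. Its root is $14$.
- $C$ is obtained from $K_4$ on $\{0,1,2,3\}$ by 2-summing copies of $K_4$ at $01$ and $02$. Its root is $03$.
- $D$ is obtained from a triangle by replacing each of two edges with a copy of $K_{2,3}$, attached at its two vertices of degree three. The third edge is the root.
- $\Theta_k$ consists of a root edge and $k$ two-edge paths joining its ends.

These give the thirteen tests of [2], numbered as there. The last column is explained in Section 3.

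| Tests | Rooted matroids | Types |
|---|---|---|
| $T_1,T_2$ | $P$ and its dual | $1^+,1^-$ |
| $T_4,T_3$ | $C$ and its dual | $3^-,3^+$ |
| $T_5,T_6$ | $D$ and its dual | $4^+,4^-$ |
| $T_8,T_7$ | $\Theta_3$ and its dual | $6^-,6^+$ |
| $T_{10},T_9$ | $\Theta_2$ and its dual | $7^-,7^+$ |
| $T_{11}$ | $K_4\setminus23$, rooted at $02$ | $8$ |
| $T_{12},T_{13}$ | $\Theta_1$ and its dual | $9^+,9^-$ |

**Theorem 1** (Kalampakas [2, Theorem 5.2 and Corollary 5.4]).

(a) *Two rooted matroids are equivalent if and only if the same members of $T_1,\dots,T_{13}$ accept them.*

(b) *There are exactly twenty equivalence classes, each with a graphic or cographic representative.*

(c) *No family of twelve rooted matroids distinguishes all the classes.*

The theorem in [2] includes a further equivalent condition, phrased in terms of compressed sequences. We recover it in Section 6.

**Previous work.** The proof in [2] is the only one I know of. It specialises the trajectory methods of Jeong, Kim and Oum [1] and of Kanté, Kim, Kwon and Oum [3]. It compresses orderings to 114 possible sequences and tests all pairs of these by computer. Further computations find the possible unions of rows of the resulting table, the classes of the representatives, and the distinguishing sets needed for (c).

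**What is new.** We replace the compression and the table by the following rule.

**Theorem 2.** *Each rooted matroid $N$ has a level $h(N)\in\{0,\dots,9\}$ and a nonempty set of signs from $\{+,-\}$, such that $\operatorname{pw}(N\oplus_2N')\le2$ if and only if*

- *$h(N)+h(N')>10$, or*
- *$h(N)+h(N')=10$ and $N,N'$ have a common sign.*

Theorem 1 then reduces to a short count and some examples, all of which we verify by hand. We obtain two additions. Every class contains the cycle matroid of a planar graph, and every distinguishing family of thirteen tests is $T_1,\dots,T_{13}$ up to equivalence.

The encoding of cuts in Section 2, the use of Tutte's theorem in Lemma 4, and most of the example graphs come from [2]. No result of [2] is assumed. We use elementary matroid theory [4], in particular that $\lambda$ is symmetric, submodular, invariant under duality, and does not increase in minors. We also use Tutte's theorem that if $N$ is connected, then $N\setminus p$ or $N/p$ is connected ([5]; [4, Theorem 4.3.1]).

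## 2. Cuts and words

A *cut* of a rooted matroid $N$ is an ordered partition $(X,Y)$ of $E(N)-p$, with empty sides allowed. Write $[\,\cdot\,]$ for the indicator of a statement, and put

$$a=[p\in\operatorname{cl}(X)],\qquad b=[p\in\operatorname{cl}(Y)],\qquad d=r(X)+r(Y)-r(N).$$

Then

$$\lambda_N(X)=d+1-b,\quad \lambda_N(Y)=d+1-a,\quad \lambda_{N\setminus p}(X)=d,\quad \lambda_{N/p}(X)=d+1-a-b.$$

The cut is *left* if $(a,b)=(0,1)$ and *right* if $(a,b)=(1,0)$. It has *sign* $+$ if $(a,b)=(0,0)$ and sign $-$ if $(a,b)=(1,1)$. Its *weight* is $w=\min\{\lambda_N(X),\lambda_N(Y)\}$.

Since $N$ is connected, weight zero occurs only at the left cut with $X=\varnothing$ and the right cut with $Y=\varnothing$. So there are ten kinds of cut of weight at most two. We name them by letters.

| Letter | $\mathtt i$ | $\mathtt l$ | $\mathtt L$ | $\mathtt s^+$ | $\mathtt S^+$ | $\mathtt s^-$ | $\mathtt S^-$ | $\mathtt r$ | $\mathtt R$ | $\mathtt f$ |
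|---|---|---|---|---|---|---|---|---|---|---|
| $(a,b)$ | 01 | 01 | 01 | 00 | 00 | 11 | 11 | 10 | 10 | 10 |
| $\lambda_N(X)$ | 0 | 1 | 2 | 1 | 2 | 1 | 2 | 2 | 3 | 1 |
| $\lambda_N(Y)$ | 1 | 2 | 3 | 1 | 2 | 1 | 2 | 1 | 2 | 0 |
| $\lambda_{N\setminus p}(X)$ | 0 | 1 | 2 | 0 | 1 | 1 | 2 | 1 | 2 | 0 |
| $\lambda_{N/p}(X)$ | 0 | 1 | 2 | 1 | 2 | 0 | 1 | 1 | 2 | 0 |

Letters other than $\mathtt i,\mathtt f$ are *inner*. Lower-case inner letters have weight one and capitals have weight two. We omit a sign when it may be either. The table shows that duality exchanges the signs and changes nothing else.

The rank function of a 2-sum is $r(X\cup X')=r_N(X)+r_{N'}(X')-aa'$, where primes refer to a cut of $N'$. Hence

$$\begin{aligned}\lambda_{N\oplus_2N'}(X\cup X')&=d+d'+1-aa'-bb'\\&=w+w'+[\text{one cut is left, the other right}]-[\text{both have the same sign}].\end{aligned}$$

This is at least $\max\{w,w'\}$, so only cuts with letters matter. Two letters *fit* if this value is at most two. Explicitly:

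- $\mathtt i$ fits every letter except $\mathtt R$, and $\mathtt f$ fits every letter except $\mathtt L$.
- Two lower-case inner letters fit unless they are $\mathtt l$ and $\mathtt r$.
- The only other fitting pairs are $\{\mathtt S^+,\mathtt s^+\}$ and $\{\mathtt S^-,\mathtt s^-\}$.

A *word* is a string $\mathtt i\,\alpha\beta\gamma\,\mathtt f$, where $\alpha$ uses only $\mathtt l,\mathtt L$, the string $\beta$ uses only $\mathtt s^\varepsilon,\mathtt S^\varepsilon$ for one sign $\varepsilon$, and $\gamma$ uses only $\mathtt r,\mathtt R$. Any of $\alpha,\beta,\gamma$ may be empty.

Along an ordering of $E(N)-p$, the value $a$ never decreases and $b$ never increases. So if all its cuts have weight at most two, their letters form a word. These are the *words of $N$*. They are closed under *reversal*, which reads a word backwards and exchanges $\mathtt i\leftrightarrow\mathtt f$, $\mathtt l\leftrightarrow\mathtt r$ and $\mathtt L\leftrightarrow\mathtt R$.

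Two words are *compatible* if we can read both from start to finish, advancing one word by one letter at each step, so that the two current letters always fit. They *match* if one is compatible with the other or with its reverse. Reversing both words preserves compatibility, so reversing either preserves matching.

An ordering of a 2-sum is an interleaving of orderings of its two sides. Therefore

$$\operatorname{pw}(N\oplus_2N')\le2\iff\text{some word of }N\text{ matches some word of }N'.\tag{1}$$

## 3. Levels and signs

The *core* of a word is the part strictly between its last letter from $\{\mathtt i,\mathtt L\}$ and its first letter from $\{\mathtt R,\mathtt f\}$. It consists of some letters $\mathtt l$, then all the signed letters, then some letters $\mathtt r$. Let $t\in\{0,1,2\}$ count how many of the two letters $\mathtt l,\mathtt r$ occur in the core.

A word is *heavy* if it contains both $\mathtt L$ and $\mathtt R$, and *light* if it contains neither. Define its *level* $h$ as follows.

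- A heavy word has level $0$ if its core is empty, level $4$ if it contains an $\mathtt s$, and level $1+t$ otherwise.
- A word that is neither heavy nor light has level $5$.
- A light word has level $6$ if it contains an $\mathtt S$ or consecutive letters $\mathtt{lr}$, and level $9-t$ otherwise.

A word of level $0,2,5$ or $8$ has both signs. Any other word has the sign of its signed letters, or both signs if it has no signed letter. Reversal preserves levels and signs.

**Lemma 3.** *Words $u,v$ match if and only if $h(u)+h(v)>10$, or $h(u)+h(v)=10$ and they have a common sign.*

*Proof.* Suppose both levels are at least $5$, so that the stated condition holds. After reversals, $u$ has no $\mathtt R$ and $v$ has no $\mathtt L$. We can then read all of $u$ followed by all of $v$.

We may now assume that $u$ is heavy. When $u$ is at its last $\mathtt L$, the word $v$ must still be at $\mathtt i$. When $u$ is at its first $\mathtt R$, the word $v$ must already be at $\mathtt f$. This gives a necessary condition for compatibility.

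> (N) The word $v$ advances only while $u$ is in its core. In particular, any two consecutive letters of $v$ fit a common letter of that core.

All letters of $u$ up to the end of its core fit $\mathtt i$, and all letters from the start of its core onwards fit $\mathtt f$. This gives a sufficient condition.

> (S) If one letter of the core of $u$ fits every letter of $v$, then $u$ and $v$ are compatible.

If the core of $u$ is empty or $v$ is not light, then the words do not match by (N), and their levels sum to at most $9$. So assume $1\le h(u)\le4$ and $h(v)\ge6$. Below, "the core" means the core of $u$.

*Case $h(v)=9$.* If $v=\mathtt{if}$, then $v$ has both signs and (S) applies. Otherwise all inner letters of $v$ equal some $\mathtt s^\varepsilon$, which fits every possible core letter except $\mathtt S^{-\varepsilon}$. So the words fail to match exactly when the core consists of letters $\mathtt S^{-\varepsilon}$. This says that $h(u)=1$ and there is no common sign.

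*Case $h(v)=8$.* Here $v$ has both signs, has no capitals, and contains exactly one of $\mathtt l,\mathtt r$. By (N), the core must contain a lower-case letter, that is, $h(u)\ge2$. Conversely, any such letter fits all of $v$ or all of its reverse.

*Case $h(v)=7$.* The inner letters of $v$ form three nonempty runs, of $\mathtt l$, $\mathtt s^\varepsilon$ and $\mathtt r$. If $h(u)=4$, apply (S) to an $\mathtt s$ in the core.

Otherwise, (N) forces $v$ to take its first step while $u$ is at an $\mathtt l$ of the core, and its last step while $u$ is at an $\mathtt r$ of the core. Thus $h(u)=3$. Any $\mathtt S$ between these positions must fit an inner letter of $v$, so $u$ has sign $\varepsilon$.

Conversely, suppose $u$ has level $3$ and sign $\varepsilon$. Advance $u$ to an $\mathtt l$ of its core, then $v$ to an $\mathtt s^\varepsilon$, then $u$ to an $\mathtt r$ of its core. Now finish $v$, and then $u$.

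*Case $h(v)=6$.* Either $v$ contains some $\mathtt S^\varepsilon$, or it contains $\mathtt{lr}$ and has both signs. The only inner letter fitting $\mathtt S^\varepsilon$ is $\mathtt s^\varepsilon$. The only inner letters fitting both $\mathtt l$ and $\mathtt r$ are $\mathtt s^+$ and $\mathtt s^-$. So by (N), the core must contain $\mathtt s^\varepsilon$ for a sign $\varepsilon$ of $v$. This says that $h(u)=4$ and there is a common sign. Conversely, such a letter fits all of $v$. ∎

Define $h(N)$ to be the largest level of a word of $N$. The *signs of $N$* are all the signs of its words of that level. If $N$ has no words, give it level $0$ and both signs. **Theorem 2 now follows from (1) and Lemma 3.**

The *type* of $N$ is its level together with its signs. We write it as $h^+$, $h^-$ or $h^\pm$, or simply as $h$ when $h\in\{0,2,5,8\}$. Duality exchanges $h^+$ and $h^-$.

**Lemma 4.** *No rooted matroid has type $4^\pm$ or $7^\pm$.*

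*Proof.* A word of level $4$ or $7$ with sign $\varepsilon$ contains $\mathtt s^\varepsilon$. By the table of letters, $\mathtt s^+$ shows that $N\setminus p$ is disconnected, and $\mathtt s^-$ shows that $N/p$ is disconnected. By Tutte's theorem, they cannot both occur. ∎

This leaves twenty types:

$$0,\ 1^+,1^-,1^\pm,\ 2,\ 3^+,3^-,3^\pm,\ 4^+,4^-,\ 5,\ 6^+,6^-,6^\pm,\ 7^+,7^-,\ 8,\ 9^+,9^-,9^\pm.$$

**Proposition 5.** *Each of these types is realised by a planar graph. The tests $T_1,\dots,T_{13}$ have the types listed in Section 1.*

We prove this in Section 5, after deducing the main theorem.

## 4. Proof of Theorem 1

By Theorem 2, rooted matroids of the same type are equivalent. The tests have the types $8$ and $k^+,k^-$ for $k\in\{1,3,4,6,7,9\}$. We show that they distinguish any two distinct types $\tau,\tau'$, of levels $h\le h'$.

- If $h=h'$, some sign $\varepsilon$ belongs to just one of them. Use the test of type $(10-h)^\varepsilon$.
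- If $h<h'$ and $h'\notin\{5,8\}$, use a test of level $10-h'$ that shares a sign with $\tau'$.
- If $h<h'$ and $h'\in\{5,8\}$, both tests of level $11-h'$ accept $\tau'$. They could both accept $\tau$ only if $\tau=(h'-1)^\pm$, which Lemma 4 excludes.

So the equivalence classes are exactly the twenty types. With Proposition 5, this proves (a) and (b).

For (c), consider the following seven groups of types. By Theorem 2, a test gives the same answer on all members of a group unless its level is listed beside that group.

| Group | Level of test |
|---|---|
| $0,\ 1^+,\ 1^-,\ 1^\pm$ | 9 |
| $1^\pm,\ 2$ | 8 |
| $2,\ 3^+,\ 3^-,\ 3^\pm$ | 7 |
| $3^\pm,\ 4^+,\ 4^-,\ 5$ | 5 or 6 |
| $5,\ 6^+,\ 6^-,\ 6^\pm$ | 4 |
| $6^\pm,\ 7^+,\ 7^-,\ 8$ | 2 or 3 |
| $8,\ 9^+,\ 9^-,\ 9^\pm$ | 1 |

No level is listed twice. Each group of four needs at least two tests, and the group of two needs one. So at least $6\cdot2+1=13$ tests are needed. ∎

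**Corollary 6.** *Any thirteen rooted matroids that distinguish all the classes are equivalent, in some order, to $T_1,\dots,T_{13}$.*

*Proof.* One test has type $8$, and each group of four is served by exactly two tests. Each of these two must accept exactly two members of the group. A test of a listed level with both signs accepts one or three. So the two tests have the two single-sign types available in that row. ∎

## 5. Proof of Proposition 5

All graphs in this section are planar, so by duality it suffices to treat one of $h^+,h^-$ at each level. We use three observations, which follow from the table of letters.

**(O1)** We have $h(N)\ge5$ if and only if $N$ has an ordering of width at most two with $p$ at an end. Indeed, putting $p$ last gives width at most two exactly when the other elements give a word without $\mathtt R$.

**(O2)** If $h(N)\ge6$, then $N\setminus p$ or $N/p$ has path-width at most one. Indeed, a light word omits $\mathtt S^-$ or $\mathtt S^+$.

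**(O3)** A word of $N$ begins with $\mathtt{il}$ unless the first element is in series or in parallel with $p$. The same holds for $\mathtt{rf}$ and the last element.

### 5.1. Levels 4 to 9

**Types $9^\pm$ and $9^+$.** The only word of $U_{1,2}$ is $\mathtt{if}$. The only word of $\Theta_1$ is $\mathtt{is}^+\mathtt f$.

**Type $8$.** In $T_{11}$, the ordering $13,03,01,12$ gives $\mathtt{ills}^+\mathtt f$, of level $8$. Only the edge $12$ is in series or in parallel with the root. By (O3), every word contains $\mathtt l$ or $\mathtt r$, so none has level $9$.

**Type $7^-$.** Listing $\Theta_2$ path by path gives $\mathtt{ils}^-\mathtt{rf}$. By (O3), every word contains both $\mathtt l$ and $\mathtt r$, so the level is $7$. Lemma 4 excludes the other sign.

**Type $6^-$.** Listing $\Theta_3$ path by path gives $\mathtt{ils}^-\mathtt S^-\mathtt s^-\mathtt{rf}$. Any three edges of $K_{2,3}$ are independent, so the middle cut of every ordering has $d=3+3-4=2$. Thus every word contains $\mathtt L$, $\mathtt R$ or $\mathtt S^-$, and the type is $6^-$.

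**Type $6^\pm$.** Root $K_4$ at $p=03$. Every ordering of the other edges gives a word $\mathtt{il}\,xy\,\mathtt{rf}$. The letter $x$ is $\mathtt S^+$, $\mathtt S^-$ or $\mathtt L$ according as the first two edges form a star, a triangle or a path with $p$. In the same way, the last two edges determine whether $y$ is $\mathtt S^+$, $\mathtt S^-$ or $\mathtt R$. Every word contains a capital, so the level is at most $6$. The first two orderings below show that the type is $6^\pm$. The other two are needed later.

| Name | Ordering | $xy$ |
|---|---|---|
| $\pi_1$ | $01,02,12,13,23$ | $\mathtt S^+\mathtt S^+$ |
| $\pi_2$ | $01,13,12,02,23$ | $\mathtt S^-\mathtt S^-$ |
| $\pi_3$ | $01,13,12,23,02$ | $\mathtt S^-\mathtt S^-$ |
| $\pi_4$ | $01,13,02,23,12$ | $\mathtt S^-\mathtt R$ |

**Type $5$.** Add to $K_4$ a two-edge path $p,p'$ joining the ends of an edge $q$. List $p,p'$, followed by a width-two ordering of $K_4$ that begins with $q$. This has width two, so the level is at least $5$ by (O1). Deleting or contracting $p$ leaves a copy of $K_4$, which has path-width two. So the level is $5$ by (O2).

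**Type $4^+$.** In $D$, list one copy of $K_{2,3}$ and then the other, each path by path. This gives $\mathtt{illLlS}^+\mathtt s^+\mathtt S^+\mathtt{rRrrf}$, of level $4$ and sign $+$.

In any ordering of $D\setminus p$, take the first initial segment $X$ with at least three edges from each copy. One copy is split evenly and contributes $2$ to $d$. If the other copy is also split, then $d\ge3$. If not, it lies in $X$, and $b=0$. Either way $\lambda_D(X)=d+1-b\ge3$. So $p$ cannot be last in an ordering of width at most two. By (O1) and Lemma 4, the type is $4^+$.

### 5.2. Expansions

Let $H$ be a 3-connected matroid with at least four elements. An *expansion* of $H$ is obtained by 2-summing rooted matroids onto some of its elements. The *part* $B_e$ is the set of elements that replace $e$, or $\{e\}$ if nothing is attached at $e$. We root expansions only at elements where nothing is attached.

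By the rank formula for 2-sums, a subset of an attached part has the same connectivity as in the attached matroid. Also, a cut that splits no part has the same letter as the corresponding cut of $H$.

**Lemma 7.** *If $\lambda(Z)\le1$ in an expansion of $H$, then $Z$ or its complement lies within one part.*

*Proof.* Otherwise both sets meet at least two parts. As there are at least four parts, we can choose one element from each part so that at least two lie in $Z$ and at least two lie outside $Z$.

The chosen elements form the ground set of a minor isomorphic to $H$. Indeed, each attached matroid has a circuit through its root and the chosen element, so it reduces to a parallel pair on these two elements. Since $H$ is 3-connected, $\lambda(Z)\ge2$. ∎

**Lemma 8.** *Let $N$ be an expansion of $K_4$.*

(a) *If $N$ is rooted, then $X$ lies within one part at every $\mathtt l$-cut, and $Y$ lies within one part at every $\mathtt r$-cut. No cut has a letter $\mathtt s$.*

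(b) *In an ordering of $E(N)$ of width at most two, the part of an attached $K_4$ contains the first or the last element.*

(c) *In such an ordering, the part of an attached $T_{11}$ is one of the first two parts met from one of the two ends. Hence at most four copies of $T_{11}$ are attached.*

*Proof.* (a) At an $\mathtt l$-cut or an $\mathtt s$-cut, $\lambda(X)=1$ and the complement $Y\cup\{p\}$ meets at least two parts. So $X$ lies within one part by Lemma 7. Symmetrically, so does $Y$ at an $\mathtt r$-cut or an $\mathtt s$-cut. Since $X\cup Y$ meets five parts, there is no $\mathtt s$-cut.

(b), (c) Write $N=Q\oplus_2N'$, where $Q$ is the attached matroid and $B$ is its part. The ordering induces compatible words of $Q$ and $N'$. By Section 5.1, the word of $Q$ contains a capital if $Q=K_4$, and contains $\mathtt l$ or $\mathtt r$ if $Q=T_{11}$.

Split the ordering at a moment when $Q$ is at that letter. Both sides meet $B$. By (a), the current letter of $N'$ is not an $\mathtt s$. If $Q=K_4$, it must therefore be $\mathtt i$ or $\mathtt f$, so one side lies within $B$. If $Q=T_{11}$, it must be $\mathtt i$, $\mathtt f$, $\mathtt l$ or $\mathtt r$. Then by (a), one side meets at most one part besides $B$. ∎

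### 5.3. Levels 0 to 3

In the following expansions of $K_4$, the root is $03$.

**Types $3^\pm$, $3^-$ and $2$.** For $q\in\{23,02,12\}$, let $N_q$ be the expansion with copies of $K_4$ attached at $01$ and $q$. Thus $N_{02}=C$. By Lemma 8(b) and (O1), every word of $N_q$ is heavy. By Lemma 8(a), its level is at most $3$.

Take an ordering of $K_4\setminus03$ that begins with $01$ and ends with $q$, and let $\mathtt{il}\,xy\,\mathtt{rf}$ be its word. Since $h(K_4)\ge5$, we can list $B_{01}$ so that its initial segments have connectivity at most two. We can do the same for the final segments of $B_q$. Substituting these lists gives a word $\mathtt i\cdots\mathtt l\,xy\,\mathtt r\cdots\mathtt f$ of $N_q$. Hence:

- $\pi_1$ and $\pi_2$ show that $N_{23}$ has type $3^\pm$.
- $\pi_3$ shows that $N_{02}$ has level $3$ and has sign $-$.
- $\pi_4$ shows that $N_{12}$ has level at least $2$.

Conversely, consider any word of $N_q$ of level $3$. An $\mathtt l$ in its core comes after an $\mathtt L$, so its set $X$ has at least two elements. By Lemma 8(a), $X$ lies in $B_{01}$ or $B_q$. It is the whole part, because subsets of $K_4$ of size two, three or four have connectivity at least two. Similarly, at an $\mathtt r$ in the core, $Y$ is the other attached part.

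So up to reversal, the ordering consists of $B_{01}$, three single edges, and $B_q$. Its letters $x,y$ lie in the core, so $xy=\mathtt S^\varepsilon\mathtt S^\varepsilon$ for some $\varepsilon$.

This is impossible for $q=12$, since no star or triangle contains both $12$ and $03$. For $q=02$ it forces $\varepsilon=-$, since $x=\mathtt S^+$ would require $02$ to come second. Thus $N_{12}$ has type $2$ and $C$ has type $3^-$.

**Type $0$.** Attach $T_{11}$ at all five edges other than $03$. By Lemma 8(c), the result has path-width greater than two. So it is not accepted by $U_{1,2}$, which has type $9^\pm$. By Theorem 2 its type is $0$.

**Type $1^\pm$.** Let $N$ be the expansion with $T_{11}$ attached at $01,02,13,23$. (This is a variant of the graph $G_3$ of [2].) By Lemma 8(c), $\operatorname{pw}(N\oplus_2T_{11})>2$. So $h(N)\le1$ by Theorem 2.

Order the parts as in $\pi_1$ or $\pi_2$. Using the word $\mathtt{ills}^+\mathtt f$ of $T_{11}$, list each of the first two parts so that its initial segments have connectivity at most one. List each of the last two parts in the reverse way. By subadditivity, every cut before the middle edge $12$ has $\lambda(X)\le2$, and every cut after it has $\lambda(Y)\le2$.

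We obtain two words, one containing $\mathtt S^+$ and the other $\mathtt S^-$. Their cores are nonempty, so $N$ has type $1^\pm$.

**Type $1^+$.** The graph $P$ consists of the path $0,1,4,5$ and two adjacent vertices $2,3$, each joined to every vertex of the path. Its root is $p=14$. The ordering

$$01,02,03,12,13,23,24,34,25,35,45$$

gives $\mathtt{ilLLLS}^+\mathtt S^+\mathtt{RRRrf}$, of level $1$ and sign $+$.

We claim that no ordering of width at most two begins with $p$. A bond separating $2$ from $3$ has at least five edges. Any other bond has a side $U\subseteq\{0,1,4,5\}$ and at least $2|U|$ edges. So the only bonds with at most three edges are the stars at $0$ and $5$. These avoid both triangles through $p$.

A set containing no bond has connectivity equal to its rank. So the first three edges of such an ordering form a triangle through $p$. The first four edges have rank three. They contain no bond, since a bond meets a triangle in at most two edges. So they have connectivity three, which proves the claim.

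By (O1), every word of $P$ is heavy. Suppose a cut $(X,Y)$ in a core has a letter other than $\mathtt S^+$. The table of letters gives $\lambda_{P/p}(X)\le1$. Now $P/p$ is obtained from the 3-connected graph $K_5\setminus e$ by doubling two edges. By Lemma 7, after reversal if necessary, $|X|\le2$.

Insert $p$ at this cut. No $\mathtt R$ precedes the cut and no $\mathtt L$ follows it, so the resulting ordering of $P$ has width at most two. Moving $p$ to the front changes only initial segments of size at most two, so the width remains at most two. This contradicts the claim. Thus cores contain only $\mathtt S^+$, and $P$ has type $1^+$.

With their duals, these examples cover all twenty types and all thirteen tests. ∎

## 6. The formulation by compressed sequences

Theorem 5.2 of [2] states one more condition. A word is *reduced* by repeating two operations inside each maximal run of constant $(a,b)$. One deletes a consecutive repetition. The other deletes the entries between two positions when all their $d$-values lie between the values at those positions.

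Let $\mathcal W$ be any set of words that contains the reduced words of all rooted matroids. The set used in [2] consists of the reduced words whose changes in $d$ between runs are possible for a single-element move. It qualifies because reduction keeps the ends of each run. Let $\mathcal L(N)$ be the set of members of $\mathcal W$ compatible with some reduced word of $N$.

**Corollary 9.** *Rooted matroids $N,N'$ are equivalent if and only if $\mathcal L(N)=\mathcal L(N')$.*

*Proof.* Reduction preserves the first, last, least and greatest value of $d$ in each run. These data determine the level and signs of a word. The reduced words of $N$ are closed under reversal, so Lemma 3 shows that $\mathcal L(N)$ depends only on the type of $N$.

Conversely, by (1) and Lemma 3, a rooted matroid $T$ accepts $N$ exactly when some reduced word of $T$ lies in $\mathcal L(N)$. ∎
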